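\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{cite,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mx}{\mathrm{max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{A short proof of the two-term asymptotics\\
of the principal Robin eigenvalue\\ in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^2$ be a domain whose boundary is compact, Lipschitz,
piecewise $C^3$ and free of convex corners, and let $E(\beta)$ be the principal
eigenvalue of the Laplacian in $\Omega$ with an attractive Robin condition of
strength $\beta$. We give an elementary proof of Pankrashkin's formula
$E(\beta)=-\beta^2-\gamma_\mx\beta+O(\beta^{2/3})$, $\beta\to+\infty$, in which
$\gamma_\mx$ is the largest value of the boundary curvature. The upper and the lower
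bound both come from one identity, obtained by completing a square along the normals.
No auxiliary eigenvalue problem is involved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^2$ be a domain, bounded or not, with a compact Lipschitz
boundary $\Sigma$; thus near each point of $\Sigma$ it is the region above a
Lipschitz graph in suitable Cartesian coordinates. Write $\nu$ for the inward unit
normal and $\sigma$ for the arc length measure. For $\beta>0$, the principal
eigenvalue of $-\Delta$ in $\Omega$ under the condition
$\partial f/\partial\nu+\beta f=0$ on $\Sigma$ is
\begin{equation}\label{eq-def}
E(\beta)=\inf_{0\ne f\in H^1(\Omega)}\frac{h_\beta(f)}{\|f\|^2_{L^2(\Omega)}},
\qquad
h_\beta(f):=\iint_\Omega|\nabla f|^2\,\dd x-\beta\int_\Sigma|f|^2\,\dd\sigma .
\end{equation}
This formula is all that we use about $E(\beta)$. Since $h_\beta$ splits over real
and imaginary parts, all functions will be real-valued.

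The behavior of $E(\beta)$ for large $\beta$ has been studied since the work
\cite{los} on reaction-diffusion equations. One has $E(\beta)\sim-\beta^2$ for $C^1$
boundaries \cite{lz}, while convex corners change the leading coefficient \cite{lp}.
The second term, which is governed by the curvature, was found by Pankrashkin
\cite{p13}. His result was extended to higher eigenvalues in \cite{emp}, to higher
dimensions in \cite{pp15}, and to the $p$-Laplacian in $C^{1,1}$ domains in
\cite{kp}. For finer expansions in smooth domains see \cite{hk,pp16}. The purpose of
this note is to give a short and self-contained proof of the theorem of \cite{p13},
corners included.

Here are the precise hypotheses. The boundary is the union of the closures of
disjoint open arcs $\Sigma_k=\Gamma_k\big((0,\ell_k)\big)$, $k=1,\dots,n$, where the
maps $\Gamma_k:[0,\ell_k]\to\RR^2$ are injective and of class $C^3$, with
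$|\Gamma_k'|=1$. Wherever two arcs meet, the angle measured inside $\Omega$ lies in
$[\pi,2\pi)$. With $\nu_k(s)$ the inward unit normal at $\Gamma_k(s)$, the signed
curvature $\gamma_k$ and its maximum are defined by
\[
\Gamma_k''=\gamma_k\nu_k,\qquad
\gamma_\mx:=\max_{1\le k\le n}\ \max_{s\in[0,\ell_k]}\gamma_k(s).
\]
Every domain considered in \cite{p13}, where the arcs are $C^4$, is of this type.

\begin{theorem}\label{thm1}
For every such domain,
\[
E(\beta)=-\beta^2-\gamma_\mx\beta+O\big(\beta^{\frac23}\big)
\quad\text{as }\beta\to+\infty.
\]
Moreover, there is a constant $C$ such that
$E(\beta)\ge-\beta^2-\gamma_\mx\beta-C$ for all $\beta>0$.
\end{theorem}

The proofs in \cite{p13,emp,pp15} use Dirichlet--Neumann bracketing, remove the
Jacobian of the normal coordinates by a unitary transform, pass to operators with
separated variables, and estimate the roots of the transcendental equations for the
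transversal eigenvalues. The closest argument to ours is that of Kova\v r\'\i k and
Pankrashkin \cite{kp}. As they do, we keep the Jacobian, discard the tangential
derivative in the lower bound, and test on a truncated exponential in the upper bound;
the localization on an arc of length $\beta^{-1/3}$ goes back to \cite{p13,emp}. In
\cite{kp} one still needs an asymptotic analysis of a weighted one-dimensional
eigenvalue problem, and an expansion of the Rayleigh quotient of the test function.
We replace both steps by the identity \eqref{eq-id} below.

Completing a square in this way is a classical device for Hardy inequalities; see
\cite{kl} for such inequalities with Robin conditions. In a related spirit, a trace
inequality was used in \cite{bkl} to get $E(\beta)\ge-\beta^2-c\beta$ for all
$\beta>0$ in bounded $C^2$ domains, with a geometric constant $c$. The observation
made here is that the multiplier $\chi(u)=1-u^2/a^2$, where $u\in[0,a]$ is the
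distance to the boundary, yields the sharp coefficient $\gamma_\mx$ at once. It
produces a gain $\beta^2u^2/a^2$, while the errors due to the truncation and to the
curvature are $O(\beta u)$, so the net loss is bounded.

\section{Completing the square on normal segments}\label{sec2}

This section contains the one-dimensional estimate that will be applied on each
normal to the boundary. Fix $a,\beta>0$ and $\kappa\in\RR$ with $|\kappa|\le1/(2a)$,
and put $w(u):=1-\kappa u$, so that $\frac12\le w\le\frac32$ on $[0,a]$. For
$g\in C^1\big([0,a]\big)$ denote
\[
\|g\|_w^2:=\int_0^a g^2w\,\dd u,\qquad
q(g):=\int_0^a (g')^2w\,\dd u-\beta g(0)^2+(\beta^2+\kappa\beta)\|g\|_w^2 .
\]

\begin{lemma}\label{lem2}
For all $g\in C^1\big([0,a]\big)$ one has
\begin{equation}\label{eq-low}
q(g)\ge-\frac{9}{4a^2}\,\|g\|_w^2,
\end{equation}
and the function $g_\beta(u):=(a-u)e^{-\beta u}$, which does not depend on $\kappa$,
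satisfies
\begin{equation}\label{eq-up}
q(g_\beta)\le\frac{9}{a^2}\,\|g_\beta\|_w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C^1\big([0,a]\big)$ be such that $\chi(0)=1$ and $\chi(a)g(a)=0$. Then
\[
-g(0)^2=\int_0^a(\chi g^2w)'\,\dd u
=\int_0^a\Big(2\chi gg'+\chi'g^2-\frac{\kappa\chi}{w}\,g^2\Big)w\,\dd u .
\]
Inserting this into $q(g)$ and using $\kappa/w=\kappa+\kappa^2u/w$ we obtain
\begin{equation}\label{eq-id}
\begin{gathered}
q(g)=\int_0^a(g'+\beta\chi g)^2w\,\dd u-\int_0^a Vg^2w\,\dd u,\\
V:=\beta^2(\chi^2-1)+\beta\Big(-\chi'+\kappa(\chi-1)+\frac{\kappa^2u\chi}{w}\Big).
\end{gathered}
\end{equation}

To prove \eqref{eq-low}, take $\chi=1-t^2$ with $t:=u/a\in[0,1]$. Then
\[
\chi^2-1\le-t^2,\qquad -\chi'=\frac{2t}{a},\qquad
\kappa(\chi-1)\le\frac{t}{2a},\qquad \frac{\kappa^2u\chi}{w}\le\frac{t}{2a}.
\]
Hence $V\le-(\beta t)^2+3\beta t/a\le9/(4a^2)$, and it remains to drop the square in
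\eqref{eq-id}.

To prove \eqref{eq-up}, take $\chi=1$, which is allowed because $g_\beta(a)=0$. Now
$V\ge0$ and $g_\beta'+\beta g_\beta=-e^{-\beta u}$, so
\[
q(g_\beta)\le\frac32\int_0^a e^{-2\beta u}\,\dd u
\le\frac{9}{2a^2}\int_0^a(a-u)^2e^{-2\beta u}\,\dd u
\le\frac{9}{a^2}\,\|g_\beta\|_w^2 .
\]
The middle step is Chebyshev's integral inequality: $(a-u)^2$ and $e^{-2\beta u}$ are
both decreasing on $[0,a]$, and the former has mean value $a^2/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Set $\Phi_k(s,u):=\Gamma_k(s)+u\nu_k(s)$. We first check the familiar fact that short
inward normals do not cross. This is the only place where the condition on the angles
enters. The argument is the usual one for sets of positive reach, cf.~\cite{fed}.

\begin{lemma}\label{lem3}
There is $a>0$ such that $|\gamma_k|\le1/(2a)$ for all $k$ and the maps $\Phi_k$ send
the rectangles $(0,\ell_k)\times(0,a]$ injectively onto disjoint subsets of $\Omega$.
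\end{lemma}

\begin{proof}
We claim that for some $c>0$,
\begin{equation}\label{eq-ball}
(z-p)\cdot\nu(p)\le c\,|z-p|^2\quad
\text{for all } p\in\Sigma_1\cup\dots\cup\Sigma_n \text{ and } z\in\Sigma .
\end{equation}
Locally $\Omega$ is given by $x_2>\psi(x_1)$ with $\psi$ Lipschitz. Away from finitely
many points $\psi$ is $C^2$, and $\psi''$ is bounded, being the curvature times
$(1+\psi'^2)^{3/2}$. At the remaining points $\psi'$ can only jump downwards, as the
angles are at least $\pi$. So for large $c$ the function $\psi(x_1)-cx_1^2$ is concave
and lies below its tangents, that is,
\[
\psi(z_1)-\psi(p_1)-\psi'(p_1)(z_1-p_1)\le c\,(z_1-p_1)^2 .
\]
The left-hand side equals $\sqrt{1+\psi'(p_1)^2}\,(z-p)\cdot\nu(p)$, which gives
\eqref{eq-ball} within one chart. By compactness, there are finitely many charts and
$r>0$ such that any $p,z$ with $|z-p|<r$ lie in a common chart. For $|z-p|\ge r$ it
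suffices to have $c\ge1/r$. The claim follows.

Choose $a$ with $2ac<1$ and $2a|\gamma_k|\le1$ for all $k$. If $x=p+u\nu(p)$ with
$0<u\le a$, then by \eqref{eq-ball}
\[
|x-z|^2\ge u^2+(1-2uc)|z-p|^2>u^2\quad\text{for all }z\in\Sigma\setminus\{p\}.
\]
Thus $p$ is the only point of $\Sigma$ nearest to $x$, and $x$ determines $p$ and $u$.
Also $x\notin\Sigma$, so the normal segment, which starts into $\Omega$, stays there.
\end{proof}

Fix such an $a$ and put $w_k(s,u):=1-u\gamma_k(s)$. We have
$\partial_s\Phi_k=w_k\Gamma_k'$ and $\partial_u\Phi_k=\nu_k$. In the coordinates
$x=\Phi_k(s,u)$, with $F_k:=f\circ\Phi_k$, this gives
\begin{equation}\label{eq-coord}
\dd x=w_k\,\dd u\,\dd s,\qquad
|\nabla f|^2=(\partial_uF_k)^2+w_k^{-2}(\partial_sF_k)^2 .
\end{equation}

\subsection*{Lower bound}
The number $\lambda:=\beta^2+\gamma_\mx\beta+9/(4a^2)$ is positive, because
$|\gamma_\mx|\le1/(2a)$. Let $f$ be the restriction to $\Omega$ of a function from
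$C_c^\infty(\RR^2)$. Of $|\nabla f|^2$ we keep only the normal part in the disjoint
strips of Lemma~\ref{lem3}, and we apply \eqref{eq-low} to $g=F_k(s,\cdot)$ with
$\kappa=\gamma_k(s)\le\gamma_\mx$:
\begin{align*}
h_\beta(f)&\ge\sum_{k=1}^n\int_0^{\ell_k}
\Big(\int_0^a(\partial_uF_k)^2w_k\,\dd u-\beta F_k(s,0)^2\Big)\dd s\\
&\ge-\lambda\sum_{k=1}^n\int_0^{\ell_k}\!\!\int_0^aF_k^2w_k\,\dd u\,\dd s
\ge-\lambda\|f\|^2_{L^2(\Omega)} .
\end{align*}
As $\Sigma$ is compact and Lipschitz, such $f$ are dense in $H^1(\Omega)$ and
$h_\beta$ is continuous on $H^1(\Omega)$. Therefore, for all $\beta>0$,
\begin{equation}\label{eq-lower}
E(\beta)\ge-\beta^2-\gamma_\mx\beta-\frac{9}{4a^2}.
\end{equation}

\subsection*{Upper bound}
Let $I=[b,b+\delta]\subset(0,\ell_k)$ and $\varphi(s):=\sin\big(\pi(s-b)/\delta\big)$.
Define $f$ by $f\big(\Phi_k(s,u)\big)=\varphi(s)g_\beta(u)$ for
$(s,u)\in I\times[0,a]$, and by $f=0$ elsewhere. The product $\varphi g_\beta$
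vanishes on the three sides of the rectangle that are mapped into $\Omega$, so
$f\in H^1(\Omega)$. By \eqref{eq-coord},
\[
h_\beta(f)=\int_I\int_0^a\frac{(\varphi')^2g_\beta^2}{w_k}\,\dd u\,\dd s
+\int_I\varphi^2\Big(\int_0^a(g_\beta')^2w_k\,\dd u-\beta g_\beta(0)^2\Big)\dd s .
\]
The first term is at most $4\pi^2\delta^{-2}\|f\|^2_{L^2(\Omega)}$, since
$w_k\ge\frac12$ and $\int_I(\varphi')^2=\pi^2\delta^{-2}\int_I\varphi^2$. To the second
one we apply \eqref{eq-up} with $\kappa=\gamma_k(s)$. In view of \eqref{eq-def}, for
all $\beta>0$,
\begin{equation}\label{eq-upper}
E(\beta)\le-\beta^2-\beta\min_I\gamma_k+\frac{4\pi^2}{\delta^2}+\frac{9}{a^2}.
\end{equation}

Finally, pick $k$ and $s_*\in[0,\ell_k]$ with $\gamma_k(s_*)=\gamma_\mx$, and let
$L:=\max|\gamma_k'|$. For $\delta<\ell_k/4$, at least one of the intervals
$[s_*+\delta,s_*+2\delta]$ and $[s_*-2\delta,s_*-\delta]$ lies in $(0,\ell_k)$. Taking
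it as $I$ we have $\min_I\gamma_k\ge\gamma_\mx-2L\delta$. With $\delta=\beta^{-1/3}$
and $\beta$ large, \eqref{eq-upper} becomes
\[
E(\beta)\le-\beta^2-\gamma_\mx\beta+(2L+4\pi^2)\beta^{\frac23}+\frac{9}{a^2}.
\]
Together with \eqref{eq-lower} this proves Theorem~\ref{thm1}. \qed

\begin{remark}
The bounds \eqref{eq-lower} and \eqref{eq-upper} involve no derivative of the
curvature, and their proofs only require $C^2$ arcs. In that generality they give the
remainder $o(\beta)$: let $\beta\to+\infty$ and then $\delta\to0$. If
$\gamma_\mx-\gamma_k(s)=O\big(|s-s_*|^m\big)$ for some $m>0$, the choice
$\delta=\beta^{-1/(m+2)}$ gives
\[
E(\beta)=-\beta^2-\gamma_\mx\beta+O\big(\beta^{\frac{2}{m+2}}\big).
\]
When the curvature attains its maximum at a point near which $\Sigma$ is $C^4$, one
can take $m=2$. This recovers the remainder $O(\sqrt\beta\,)$ from the concluding
remark of \cite{p13}.
\end{remark}

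\end{document}
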